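# The Limits of Decidable Bounded Quantification, via Type Safety

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the undecidability of System $\mathsf F_{<:}$ can be escaped by accepting more programs rather than fewer, and prove that it cannot. No decidable set of programs contains those typable in $\mathsf F_{<:}$ and excludes those whose evaluation gets stuck. So every type-safe extension of $\mathsf F_{<:}$ is undecidable, whatever its rules. This already holds for Kernel $\mathsf F_{<:}$ with the single further axiom $\forall X.T<:\forall(X<:S).T$.

The proof interprets a stack machine both by types and by terms which inhabit them, so that subtyping and evaluation follow the same run. It needs no conservativity argument. As a consequence we show that subtyping and typechecking are undecidable in DOT, the core calculus of Scala, which had remained an open problem.

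In the other direction, we show that subtyping of path-dependent and intersection types is decidable under the kernel rule, even with unrestricted transitivity and hence with bad bounds. Adding the same axiom makes this system undecidable.

## 1 Introduction

Bounded quantification lets a polymorphic program assume that its type argument lies below a given bound. Its standard calculus, System $\mathsf F_{<:}$ [3, 6], underlies much of the theory of object-oriented type systems, including the calculus DOT of dependent object types [1]. Pierce [16] proved that subtyping and typechecking in $\mathsf F_{<:}$ are undecidable. A decidable system must therefore either give up some programs of $\mathsf F_{<:}$, or keep them all and accept others as well.

The first course has produced Kernel $\mathsf F_{<:}$ [4], quantification without $\top$ in bounds [12], Strong Kernel $\mathsf F_{<:}$ [11], and System $\mathsf F^\top_{<:}$ [5], whose typechecking problem was recently shown decidable by Xiao and Sun [24]. Laird [14] combines the quantifiers of Kernel $\mathsf F_{<:}$ and $\mathsf F^\top_{<:}$ by keeping them distinct. He interprets both in System F with meet types, and asks whether programs should be interpreted directly in such a calculus. The second course was taken by Vorobyov [22], who constructed decidable extensions of the subtyping relation and went on to study criteria for subject reduction in them [23].

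Pierce's theorem does not rule out the second course, because undecidability need not pass to an extension. For the same reason it says little about the calculi built on $\mathsf F_{<:}$. Adding recursive types, for instance, is not conservative [8]. DOT was said to be undecidable because it encodes $\mathsf F_{<:}$ [19], but Hu and Lhoták [11] showed that the encoding does not reflect subtyping. They proved undecidability for the fragment $\mathsf D_{<:}$, using a normal form for its derivations, and left the problem for DOT open.

We show that type safety alone forces undecidability (Theorem 5.1). From each untyped $\lambda$-term we compute a fully annotated program. It is typable if the $\lambda$-term converges, and it gets stuck if the $\lambda$-term raises an error. A safe extension of $\mathsf F_{<:}$ must accept the first kind of program and reject the second, and no algorithm can do both. The programs are easily written in DOT, so the known safety theorem for DOT yields its undecidability (Theorem 6.3).

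The idea that subtyping can run a machine, storing data in bounds and exchanging sides by contravariance, is due to Pierce [16], following Ghelli [9]. What we add is a value passed alongside every type variable. This makes the types inhabited, and their inhabitants run the same machine. The closest precedent that we know for the form of the result is Urzyczyn's theorem that typability of *unannotated* terms in $\mathsf F_\omega$ cannot be recursively separated from normalization [21].

We then consider what can be kept. Hu and Lhoták obtain decidable fragments of $\mathsf D_{<:}$ by restricting the quantifier rule and also removing "bad bounds", and they list the case which retains bad bounds as unknown. We show that the kernel restriction suffices by itself, even with intersection types (Theorem 7.5).

## 2 Background: Subtyping Bounded Quantification

The types and raw terms of System $\mathsf F_{<:}$ are

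$$T::=\top\mid X\mid T\to T\mid\forall(X<:T).T$$
$$t::=\mathsf{top}\mid x\mid\lambda(x:T).t\mid\Lambda(X<:T).t\mid t\,t\mid t\{T\}.$$

We omit the bound $\top$ and work up to $\alpha$-conversion. A context $\Theta$ is a sequence of assumptions $X<:T$ and $x:T$, and all judgments are assumed to be well scoped.

$$\frac{}{\Theta\vdash T<:\top}\,\mathsf{Top}\qquad\frac{}{\Theta\vdash T<:T}\,\mathsf{Refl}\qquad\frac{(X<:T)\in\Theta}{\Theta\vdash X<:T}\,\mathsf{Var}$$

$$\frac{\Theta\vdash S<:U\quad\Theta\vdash U<:T}{\Theta\vdash S<:T}\,\mathsf{Trans}\qquad\frac{\Theta\vdash S'<:S\quad\Theta\vdash T<:T'}{\Theta\vdash S\to T<:S'\to T'}\,{\to}$$

$$\frac{\Theta\vdash S'<:S\quad\Theta,X<:S'\vdash T<:T'}{\Theta\vdash\forall(X<:S).T<:\forall(X<:S').T'}\,\forall\text{-}\mathsf{Orig}$$

*Table 1. Subtyping Rules for System $\mathsf F_{<:}$*

Kernel $\mathsf F_{<:}$ restricts $\forall\text{-}\mathsf{Orig}$ to equal bounds $S\equiv S'$, giving the rule $\forall\text{-}\mathsf{Fun}$. System $\mathsf F^\top_{<:}$ instead compares the bodies under $X<:\top$, giving the rule $\forall\text{-}\mathsf{Top}$. One of Laird's examples of what the kernel rule loses is the axiom

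$$\frac{}{\Theta\vdash\forall X.T<:\forall(X<:S).T}\,\forall\text{-}\mathsf{Spec}$$

which is derivable from either $\forall\text{-}\mathsf{Orig}$ or $\forall\text{-}\mathsf{Top}$.

**Definition 2.1.** System $\mathsf F^{\mathsf K+}_{<:}$ is Kernel $\mathsf F_{<:}$ extended with $\forall\text{-}\mathsf{Spec}$. It is a subsystem of $\mathsf F_{<:}$.

### 2.1 Typing and Evaluation

These systems share the usual typing rules: $\mathsf{top}:\top$, the variable rule, subsumption, and introduction and elimination for $\to$ and $\forall$. In particular, $t:\forall(X<:S).T$ and $R<:S$ give $t\{R\}:T[R/X]$.

The *values* $v$ are $\mathsf{top}$ and the abstractions. Evaluation applies the rules

$$(\lambda(x:T).t)\,v\longrightarrow t[v/x]\qquad(\Lambda(X<:S).t)\{R\}\longrightarrow t[R/X]$$

in contexts $E::=[\cdot]\mid E\,t\mid v\,E\mid E\{T\}$.

**Definition 2.2.** A *program* is a closed raw term, typable or not. It *goes wrong* if it evaluates to a term which is not a value and has no reduct. A set of programs is *safe* if none of its members goes wrong.

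The programs typable in $\mathsf F_{<:}$ form a safe set [17, Chapter 26]. In the programs that we construct, every argument is a value when it is passed, so they behave identically under call-by-name.

## 3 A Stack Machine

We use a variant of Krivine's machine [13] in which a stack can be packaged as a value.

**Definition 3.1.** *Machine values* and *stacks* are given by

$$p,q::=x\mid\mathsf{top}\mid\lambda x.p\mid\langle e\rangle\qquad\qquad e::=\mathsf{stop}\mid q\cdot e\mid\mathsf{ret}(q).$$

A *state* is a pair $p\star e$. Closed states have the transitions

$$\lambda x.p\star q\cdot e\longrightarrow p[q/x]\star e\quad(\text{pop})\qquad\qquad\langle e\rangle\star\mathsf{ret}(q)\longrightarrow q\star e\quad(\text{swap}).$$

A closed state *halts* if it reaches some $p\star\mathsf{stop}$, and *fails* if it reaches some $\mathsf{top}\star q\cdot e$.

The machine is deterministic. It has no application construct, but procedure calls are definable. Put $J=\lambda f.\langle\mathsf{ret}(f)\rangle$, and for a possibly open state $c=p\star e$ put ${\uparrow}c=\langle p\cdot\mathsf{ret}(\langle e\rangle)\rangle$. Define

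$$\mathsf{fun}(x_1,\dots,x_n).c\;=\;\lambda x_1\dots\lambda x_n.{\uparrow}c\qquad\qquad p(q_1,\dots,q_n)\;=\;p\star q_1\cdot\ldots\cdot q_n\cdot\mathsf{ret}(J).$$

The first of these is a machine value and the second is a state.

**Lemma 3.2.** A closed state $(\mathsf{fun}(\vec x).c)(\vec q)$ reaches $c[\vec q/\vec x]$ in $n+4$ steps.

*Proof.* Let $c[\vec q/\vec x]=p\star e$. After $n$ pops the run continues

$${\uparrow}(p\star e)\star\mathsf{ret}(J)\longrightarrow J\star p\cdot\mathsf{ret}(\langle e\rangle)\longrightarrow\langle\mathsf{ret}(p)\rangle\star\mathsf{ret}(\langle e\rangle)\longrightarrow\langle e\rangle\star\mathsf{ret}(p)\longrightarrow p\star e.\qquad\square$$

### 3.1 Simulating the $\lambda$-Calculus

Let $M,N$ range over untyped $\lambda$-terms with a constant $\mathsf{err}$. Weak head reduction of a closed term has one of three outcomes. It *converges* to an abstraction, it *fails* by reaching some $\mathsf{err}\,N_1\dots N_m$, or it *diverges*.

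**Lemma 3.3.** No decidable set contains every convergent term and no failing term. No decidable set contains every convergent term and no divergent term.

*Proof.* The sets $A_i=\{n:\varphi_n(n)=i\}$, for $i=0,1$, are recursively inseparable. Partial recursive functions are $\lambda$-definable [2]. So there is a closed term $F$ such that, writing $\underline n$ for the numeral of $n$, the term $F\,\underline n$ is $\beta$-equal to $\lambda xy.x$ for $n\in A_0$ and to $\lambda xy.y$ for $n\in A_1$. By confluence and standardization, $F\,\underline n\,(\lambda x.x)\,\mathsf{err}$ converges for $n\in A_0$ and fails for $n\in A_1$. For the second claim, replace $\mathsf{err}$ with $(\lambda x.xx)(\lambda x.xx)$. $\square$

We translate $\lambda$-terms to machine values by a standard call-by-name continuation-passing transformation (cf. [20]):

$$\begin{aligned}x^\circ&=x&(M\,N)^\circ&=\mathsf{fun}(k).\,M^\circ(N^\circ::k)\\ \mathsf{err}^\circ&=\mathsf{top}&(\lambda x.M)^\circ&=\mathsf{fun}(k).\,k\big(\mathsf{fun}(x,k').M^\circ(k')\big)\end{aligned}$$

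where $q::k=\mathsf{fun}(f).f(q,k)$. Let $\mathsf{nil}=\mathsf{fun}(f).(\mathsf{top}\star\mathsf{stop})$.

**Proposition 3.4.** If a closed term $M$ converges, fails or diverges, then $M^\circ(\mathsf{nil})$ respectively halts, fails or runs forever.

*Proof.* Weak head reduction is computed on pairs of a term and a list of arguments, by the steps $(M\,N,\pi)\to(M,N\pi)$ and $(\lambda x.M,N\pi)\to(M[N/x],\pi)$. Represent $(M,\pi)$ by the state $M^\circ(\pi^\circ)$, where $\varepsilon^\circ=\mathsf{nil}$ and $(N\pi)^\circ=N^\circ::\pi^\circ$.

We have $(M[N/x])^\circ=M^\circ[N^\circ/x]$. So with $g=\mathsf{fun}(x,k').M^\circ(k')$, Lemma 3.2 gives

$$\begin{aligned}(M\,N)^\circ(\pi^\circ)&\longrightarrow^+M^\circ((N\pi)^\circ),\\(\lambda x.M)^\circ((N\pi)^\circ)&\longrightarrow^+(N^\circ::\pi^\circ)(g)\longrightarrow^+g(N^\circ,\pi^\circ)\longrightarrow^+(M[N/x])^\circ(\pi^\circ),\\(\lambda x.M)^\circ(\mathsf{nil})&\longrightarrow^+\mathsf{nil}(g)\longrightarrow^+\mathsf{top}\star\mathsf{stop}.\end{aligned}$$

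Finally, $\mathsf{err}^\circ(\pi^\circ)$ is the failing state $\mathsf{top}\star\pi^\circ\cdot\mathsf{ret}(J)$. $\square$

## 4 Interpreting the Machine in System $\mathsf F_{<:}$

Associate a distinct type variable $X$ with each machine variable $x$. Table 2 assigns to each machine value $p$ a type $\ulcorner p\urcorner$ and a term $|p|$. It assigns to each stack $e$ a type $\ulcorner e\urcorner$ and an operation $t\mapsto t\mathbin{@}e$ on terms. The variables $Y$ and $k$ are fresh.

$$\begin{aligned}\ulcorner x\urcorner&=X&|x|&=x\\ \ulcorner\mathsf{top}\urcorner&=\top&|\mathsf{top}|&=\mathsf{top}\\ \ulcorner\lambda x.p\urcorner&=\forall X.\,X\to\ulcorner p\urcorner&|\lambda x.p|&=\Lambda X.\lambda(x:X).|p|\\ \ulcorner\langle e\rangle\urcorner&=\ulcorner e\urcorner\to\top&|\langle e\rangle|&=\lambda(k:\ulcorner e\urcorner).\,k\mathbin{@}e\\[6pt] \ulcorner\mathsf{stop}\urcorner&=\top&t\mathbin{@}\mathsf{stop}&=t\\ \ulcorner q\cdot e\urcorner&=\forall(Y<:\ulcorner q\urcorner).\,Y\to\ulcorner e\urcorner\qquad&t\mathbin{@}(q\cdot e)&=(t\{\ulcorner q\urcorner\}\,|q|)\mathbin{@}e\\ \ulcorner\mathsf{ret}(q)\urcorner&=\ulcorner q\urcorner\to\top&t\mathbin{@}\mathsf{ret}(q)&=t\,|q|\end{aligned}$$

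*Table 2. Interpretation of Machine Values and Stacks*

### 4.1 Typing and Evaluation of the Interpretation

Each half of a state is typable on its own, however the state behaves.

**Lemma 4.1.** Suppose $\Theta$ contains $X<:\top$ and $x:X$ for each free variable $x$ of $p$ and $e$. Then in Kernel $\mathsf F_{<:}$:

1. $\Theta\vdash|p|:\ulcorner p\urcorner$;
2. if $\Theta\vdash t:\ulcorner e\urcorner$ then $\Theta\vdash t\mathbin{@}e:\top$.

*Proof.* By simultaneous induction on $p$ and $e$. For $q\cdot e$, the term $t\{\ulcorner q\urcorner\}$ has type $\ulcorner q\urcorner\to\ulcorner e\urcorner$, because $\ulcorner q\urcorner<:\ulcorner q\urcorner$ and $Y$ is fresh. By (1), $t\{\ulcorner q\urcorner\}\,|q|$ has type $\ulcorner e\urcorner$, and the induction hypothesis for $e$ applies. Each other case is an axiom, or follows from the induction hypothesis by the rules for abstraction and application. $\square$

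**Lemma 4.2.** If a closed state $p\star e$ halts, fails or runs forever, then the program $|p|\mathbin{@}e$ respectively evaluates to a value, goes wrong or diverges.

*Proof.* For closed $q$ the term $|q|$ is a value, and for closed $e$ the context $[\cdot]\mathbin{@}e$ is an evaluation context. A simultaneous induction on values and stacks gives $\ulcorner p[q/x]\urcorner=\ulcorner p\urcorner[\ulcorner q\urcorner/X]$ and $|p[q/x]|=|p|[\ulcorner q\urcorner/X][|q|/x]$. So both transitions are simulated:

$$\begin{aligned}|\lambda x.p|\mathbin{@}(q\cdot e)&=\big((\Lambda X.\lambda(x:X).|p|)\{\ulcorner q\urcorner\}\,|q|\big)\mathbin{@}e\longrightarrow^2|p[q/x]|\mathbin{@}e,\\|\langle e\rangle|\mathbin{@}\mathsf{ret}(q)&=(\lambda(k:\ulcorner e\urcorner).k\mathbin{@}e)\,|q|\longrightarrow|q|\mathbin{@}e.\end{aligned}$$

The state $p\star\mathsf{stop}$ gives the value $|p|$. The state $\mathsf{top}\star q\cdot e$ gives $(\mathsf{top}\{\ulcorner q\urcorner\}\,|q|)\mathbin{@}e$, which is stuck. $\square$

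### 4.2 Subtyping via Termination

Where the machine substitutes, a subtyping derivation records a bound in its context. To relate the two, define an *environment* to be a sequence $\rho=(x_1\mapsto q_1,\dots,x_n\mapsto q_n)$ in which the $x_i$ are distinct and the free variables of $q_i$ are among $x_1,\dots,x_{i-1}$. Put

$$\Theta_\rho=X_1<:\ulcorner q_1\urcorner,\dots,X_n<:\ulcorner q_n\urcorner\qquad\qquad p\rho=p[q_n/x_n]\cdots[q_1/x_1],$$

and define $e\rho$ in the same way.

**Lemma 4.3.** Suppose the free variables of $p$ and $e$ lie in $\mathsf{dom}(\rho)$. If $p\rho\star e\rho$ halts, then $\Theta_\rho\vdash\ulcorner p\urcorner<:\ulcorner e\urcorner$ in $\mathsf F^{\mathsf K+}_{<:}$.

*Proof.* By induction on the length of the run and then on the *index* of $p$, which is $i$ if $p=x_i$ and $0$ if $p$ is not a variable.

If $e=\mathsf{stop}$, use $\mathsf{Top}$. Otherwise the state makes a transition, and there are three cases.

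- $p=x_i$. Then $p\rho=q_i\rho$ and $q_i$ has smaller index. The hypothesis gives $\ulcorner q_i\urcorner<:\ulcorner e\urcorner$, and we conclude by $\mathsf{Var}$ and $\mathsf{Trans}$.

- $p=\langle e'\rangle$ and $e=\mathsf{ret}(q)$. The next state is $q\rho\star e'\rho$, so $\ulcorner q\urcorner<:\ulcorner e'\urcorner$ by hypothesis. Hence $\ulcorner e'\urcorner\to\top<:\ulcorner q\urcorner\to\top$.

- $p=\lambda x.p'$, with $x\notin\mathsf{dom}(\rho)$, and $e=q\cdot e'$. The next state is $p'\rho'\star e'\rho'$, where $\rho'=(\rho,x\mapsto q)$. By hypothesis, $\Theta_\rho,X<:\ulcorner q\urcorner\vdash\ulcorner p'\urcorner<:\ulcorner e'\urcorner$. So in $\Theta_\rho$,
$$\forall X.\,X\to\ulcorner p'\urcorner\;<:\;\forall(X<:\ulcorner q\urcorner).\,X\to\ulcorner p'\urcorner\;<:\;\forall(X<:\ulcorner q\urcorner).\,X\to\ulcorner e'\urcorner.$$
The first step is $\forall\text{-}\mathsf{Spec}$, and the second uses $\forall\text{-}\mathsf{Fun}$ and the rule for $\to$. The last type is $\ulcorner e\urcorner$, as $X$ is not free in $\ulcorner e'\urcorner$. $\square$

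Now let $e_0=\mathsf{nil}\cdot\mathsf{ret}(J)$, so that $M^\circ(\mathsf{nil})=M^\circ\star e_0$. For each closed $\lambda$-term $M$ we can compute

$$T_0=\ulcorner e_0\urcorner,\qquad f_0=|\langle e_0\rangle|,\qquad S_M=\ulcorner M^\circ\urcorner,\qquad a_M=|M^\circ|,\qquad t_M=f_0\,a_M.$$

The type $T_0$ and the program $f_0$ do not depend on $M$.

**Proposition 4.4.** In Kernel $\mathsf F_{<:}$ we have $\vdash f_0:T_0\to\top$ and $\vdash a_M:S_M$. Moreover:

1. If $M$ converges, then $\vdash S_M<:T_0$ and $\vdash t_M:\top$ in $\mathsf F^{\mathsf K+}_{<:}$, and $t_M$ evaluates to a value.
2. If $M$ fails, then $t_M$ goes wrong.
3. If $M$ diverges, then $t_M$ diverges.

*Proof.* The kernel typings are Lemma 4.1. Since $t_M\longrightarrow|M^\circ|\mathbin{@}e_0$, the claims about evaluation follow from Proposition 3.4 and Lemma 4.2. The subtyping is Lemma 4.3 for the empty environment, and it gives the typing of $t_M$ by subsumption. $\square$

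As $\mathsf F_{<:}$ is safe and normalizing [10], it follows that $t_M$ is typable in $\mathsf F_{<:}$ exactly when $M$ converges.

## 5 Undecidability of Safe Extensions of System $\mathsf F_{<:}$

**Theorem 5.1.** Let $D$ be a set of programs containing all those typable in $\mathsf F^{\mathsf K+}_{<:}$. If $D$ is safe, or if no member of $D$ diverges, then $D$ is undecidable. In particular, every type-safe extension of $\mathsf F_{<:}$ is undecidable.

*Proof.* By Proposition 4.4, the set $\{M:t_M\in D\}$ contains every convergent term. It contains no failing term if $D$ is safe, and no divergent term if no member of $D$ diverges. By Lemma 3.3 it is undecidable, and therefore so is $D$. $\square$

The set $D$ need not be presented by rules. The proof also uses only that $D$ contains $t_M$ for convergent $M$.

The theorem applies to a larger language by restricting it to the programs of $\mathsf F_{<:}$. So adding recursive types, intersections, effects or any other feature cannot yield decidability, provided that type safety holds and the old programs evaluate as before. Nor can any safe, decidable system have a single quantifier obeying both $\forall\text{-}\mathsf{Fun}$ and $\forall\text{-}\mathsf{Top}$ alongside the other rules of Table 1. In this sense, Laird's separation of the two quantifiers is unavoidable.

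There is a corresponding result for subtyping alone.

**Corollary 5.2.** Let $\preceq$ be a decidable relation on closed types which contains the subtyping relation of $\mathsf F^{\mathsf K+}_{<:}$. Then there are a type $S\preceq T_0$ and a program $a:S$ of Kernel $\mathsf F_{<:}$ such that $f_0\,a$ goes wrong.

*Proof.* The decidable set $\{M:S_M\preceq T_0\}$ contains every convergent term, and so contains some failing term $M$. Take $S=S_M$ and $a=a_M$. $\square$

Thus every decidable extension of $\mathsf F_{<:}$ subtyping, including each of Vorobyov's, is unsafe when combined with the usual typing rules.

One might hope to keep kernel subtyping, and recover the lost programs by closing the typable ones under $\eta$-reduction. By this we mean $\lambda(x:S).(t\,x)\to t$ and $\Lambda(X<:S).(t\{X\})\to t$, anywhere in a term, with $x$ and $X$ not free in $t$.

**Corollary 5.3.** A safe set of programs which contains those typable in Kernel $\mathsf F_{<:}$, and is closed under $\eta$-reduction, is undecidable.

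*Proof.* Suppose that $\Theta\vdash S<:T$ in $\mathsf F^{\mathsf K+}_{<:}$, that $\Theta'$ contains the assumptions of $\Theta$, and that $\Theta'\vdash t:S$ in Kernel $\mathsf F_{<:}$. We claim that $\Theta'\vdash t^+:T$ in Kernel $\mathsf F_{<:}$ for some $t^+$ which $\eta$-reduces to $t$.

The proof is by induction on the subtyping derivation. For $\mathsf{Top}$, $\mathsf{Refl}$ and $\mathsf{Var}$ take $t$ itself, and for $\mathsf{Trans}$ apply the hypothesis twice. For $\to$ take $\lambda(y:S').(t\,y^+)^+$, where $S'$ is the domain of $T$. For $\forall\text{-}\mathsf{Fun}$ take $\Lambda(X<:R).(t\{X\})^+$, and for $\forall\text{-}\mathsf{Spec}$ take $\Lambda(X<:R).t\{X\}$, where $R$ is the bound in $T$.

So if $M$ converges, $f_0\,a_M^+$ is typable in Kernel $\mathsf F_{<:}$ and $\eta$-reduces to $t_M$. The proof of Theorem 5.1 now applies. $\square$

Finally, the power of $\mathsf F_{<:}$ cannot be compiled away.

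**Corollary 5.4.**

1. There is no total computable translation from programs into a safe, decidable type system which preserves both $\mathsf F_{<:}$-typability and going wrong.
2. No computable function of the size of a typable $\mathsf F_{<:}$ program, counting all its annotations, bounds the length of its evaluation.

*Proof.* For (1), consider the programs whose translations are typable. For (2), consider the programs which reach a value within the supposed bound. Either set would be decidable and safe, and would contain $t_M$ for every convergent $M$. $\square$

In particular, no interpretation of this kind into System F with meet types can cover all of $\mathsf F_{<:}$. Translations defined on typing *derivations* are not excluded, since they are partial as functions of the program.

## 6 Undecidability of Typechecking in DOT

We take DOT as defined in [1] and studied in [11, 18]. Its types, values and terms are

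$$T::=\top\mid\bot\mid x.A\mid\{A:T..T\}\mid\{a:T\}\mid T\wedge T\mid\forall(x:T)T\mid\mu(x:T)$$
$$v::=\lambda(x:T).t\mid\nu(x:T)d\qquad\qquad t::=x\mid v\mid x.a\mid x\,y\mid\mathsf{let}\ x=t\ \mathsf{in}\ t$$

where $d$ ranges over member definitions. We use only the following facts.

**Typing.** DOT has the variable and subsumption rules, and the usual rules for $\lambda$ and $\mathsf{let}$. From $x:\forall(z:S)T$ and $y:S$ it infers $x\,y:T[y/z]$. From $x:\{A:S..U\}$ it infers $S<:x.A$ and $x.A<:U$. The type $\{A:S..U\}$ is contravariant in $S$ and covariant in $U$. The object $\mathsf{tag}(T)=\nu(z:\{A:T..T\})\{A=T\}$, with $z$ fresh, has type $\mu(z:\{A:T..T\})$, and a variable of that type also has type $\{A:T..T\}$.

**Encoding.** Choose a DOT variable $x_X$ for each type variable $X$, and translate types by

$$\top^*=\top,\qquad X^*=x_X.A,\qquad(S\to T)^*=\forall(z:S^*)T^*,$$
$$(\forall(X<:S).T)^*=\forall(x_X:\{A:\bot..S^*\})T^*.$$

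If $\vdash S<:T$ in $\mathsf F_{<:}$, then $\vdash S^*<:T^*$ in DOT [1, Theorem 1]. The converse is false [11], and we do not need it.

**Evaluation.** Write $\gamma\triangleright t$ for $t$ preceded by a sequence $\gamma$ of let-bindings of values, called the *store*. Under this prefix, $\mathsf{let}\ x=y\ \mathsf{in}\ t$ reduces to $t[y/x]$. An application $x\,y$, standing alone or as the bound term of a $\mathsf{let}$, reduces to $t[y/z]$ if $\gamma(x)=\lambda(z:T).t$. If $\gamma(x)$ is an object, it is stuck.

**Safety.** A closed typable term never reduces to a stuck term [1, 18].

We now rewrite the terms of Table 2 in DOT, with $k,k_1,k_2,b,w$ fresh:

$$\begin{aligned}\|x\|&=x\\ \|\mathsf{top}\|&=\mathsf{tag}(\top)\\ \|\lambda x.p\|&=\lambda(x_X:\{A:\bot..\top\}).\lambda(x:x_X.A).\|p\|\\ \|\langle e\rangle\|&=\lambda(k:\ulcorner e\urcorner^*).\,k\mathbin{\#}e\\[4pt] k\mathbin{\#}\mathsf{stop}&=k\\ k\mathbin{\#}\mathsf{ret}(q)&=\mathsf{let}\ w=\|q\|\ \mathsf{in}\ k\,w\\ k\mathbin{\#}(q\cdot e)&=\mathsf{let}\ b=\mathsf{tag}(\ulcorner q\urcorner^*)\ \mathsf{in}\ \mathsf{let}\ w=\|q\|\ \mathsf{in}\\&\qquad\mathsf{let}\ k_1=k\,b\ \mathsf{in}\ \mathsf{let}\ k_2=k_1\,w\ \mathsf{in}\ k_2\mathbin{\#}e.\end{aligned}$$

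Let $u_M$ be the closed term $\mathsf{let}\ k=\|M^\circ\|\ \mathsf{in}\ k\mathbin{\#}e_0$.

**Lemma 6.1.** If $\vdash S_M^*<:T_0^*$ in DOT, then $\vdash u_M:\top$.

*Proof.* Consider contexts containing $x_X:\{A:\bot..\top\}$ and $x:x_X.A$ for each free machine variable $x$. We show by simultaneous induction that $\|p\|:\ulcorner p\urcorner^*$, and that $k:\ulcorner e\urcorner^*$ implies $k\mathbin{\#}e:\top$.

The only case that is not immediate is $q\cdot e$. Put $Q=\ulcorner q\urcorner^*$, so that

$$k:\forall(y:\{A:\bot..Q\})\forall(z:y.A)\ulcorner e\urcorner^*$$

with $y$ and $z$ not free in $\ulcorner e\urcorner^*$. From $b:\{A:Q..Q\}$ we get $b:\{A:\bot..Q\}$ and $Q<:b.A$. Hence $k_1:\forall(z:b.A)\ulcorner e\urcorner^*$ and $w:b.A$, so $k_2:\ulcorner e\urcorner^*$. The hypothesis for $e$ gives the type $\top$, which mentions no let-bound variable.

Thus $\|M^\circ\|$ has type $S_M^*$, and so type $T_0^*$ by subsumption. Therefore $u_M:\top$. $\square$

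**Lemma 6.2.** If $M$ fails, then $u_M$ reduces to a stuck term.

*Proof.* Evaluation does not inspect types, so we erase them. After erasure the variables $x_X$ occur only as binders, and $\|p\|[y/x]=\|p[y/x]\|$.

Say that a store $\gamma$ *implements* an environment $\rho$ if, for each $x\mapsto q$ in $\rho$, the value $q$ is not a variable and $\gamma(x)=\|q\|$. The store may have other entries. Suppose this holds and $q$ has its free variables in $\mathsf{dom}(\rho)$. Then

$$\gamma\triangleright\mathsf{let}\ w=\|q\|\ \mathsf{in}\ t\;\longrightarrow^*\;\gamma'\triangleright t[y/w]\tag{$*$}$$

where $\gamma'$ implements an extension $\rho'$ of $\rho$, and $y\rho'=q\rho$. Indeed, if $q$ is a variable we substitute it for $w$. Otherwise $\|q\|$ is a value, and the binding of $w$ joins the store.

We claim that $\gamma\triangleright y\mathbin{\#}e$ gets stuck whenever $\gamma$ implements $\rho$ and the state $y\rho\star e\rho$ is closed and fails. Let $y\mapsto p$ be in $\rho$, and use induction on the length of the run.

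- $p=\mathsf{top}$ and $e=q\cdot e'$. After binding $b$ and $w$ we reach the application $y\,b$. This is stuck, because $\gamma(y)$ is an object.

- $p=\langle e'\rangle$ and $e=\mathsf{ret}(q)$. By $(*)$ we reach $y\,y'$ with $y'\rho'=q\rho$. This reduces to $y'\mathbin{\#}e'$, which represents the next state.

- $p=\lambda x.p'$ and $e=q\cdot e'$. We bind $b$, and by $(*)$ replace $w$ with some $y'$ such that $y'\rho'=q\rho$. Then $k_1$ is bound to $\lambda x.\|p'\|$, and we reach $\mathsf{let}\ k_2=\|p'[y'/x]\|\ \mathsf{in}\ k_2\mathbin{\#}e'$. By $(*)$ this reduces to a term $y''\mathbin{\#}e'$ representing the next state.

In the last two cases the induction hypothesis applies, which proves the claim. The lemma follows by applying $(*)$ to $u_M$ and using Proposition 3.4. $\square$

**Theorem 6.3.** Typechecking and subtyping in DOT are undecidable, even in the empty context. Every safe set of closed DOT terms containing the typable ones is undecidable.

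*Proof.* If $M$ converges, then $\vdash S_M^*<:T_0^*$ by Proposition 4.4 and the encoding, so $\vdash u_M:\top$ by Lemma 6.1. If $M$ fails, then $u_M$ belongs to no safe set, by Lemma 6.2. In particular it is not typable, so $S_M^*<:T_0^*$ is not derivable, by Lemma 6.1. Each claim now follows from Lemma 3.3. $\square$

## 7 Decidability of Kernel Subtyping with Bad Bounds

An assumption $x:\{A:S..U\}$ gives $S<:x.A<:U$, and hence $S<:U$, for arbitrary types $S$ and $U$. Such *bad bounds* let a context assert any finite set of subtypings. We show that they do not by themselves cause undecidability.

**Definition 7.1.** The types of System $\mathsf D^{\mathsf K}_{<:}$ are those of DOT without $\mu$, together with a separate constructor $S\to T$. A context $\Gamma$ is a sequence of assumptions $x:T$, each mentioning only earlier variables. The subtyping rules are:

- $\mathsf{Refl}$, $\mathsf{Trans}$, $\mathsf{Top}$, and $\mathsf{Bot}$, which gives $\bot<:T$;
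- the axioms $S_1\wedge S_2<:S_i$, and the rule $\wedge\mathsf R$ inferring $S<:T_1\wedge T_2$ from $S<:T_1$ and $S<:T_2$;
- congruence rules making $\{A:S..U\}$ and $S\to U$ contravariant in $S$ and covariant in $U$, and $\{a:U\}$ covariant;
- the rules

$$\frac{\Gamma,x:R\vdash U<:U'}{\Gamma\vdash\forall(x:R)U<:\forall(x:R)U'}\,\mathsf{K\text{-}All}\qquad\qquad\frac{\Gamma\vdash\Gamma(x)<:\{A:S..U\}}{\Gamma\vdash S<:x.A\qquad\Gamma\vdash x.A<:U}\,\mathsf{Sel}$$

where $\mathsf{Sel}$ has two possible conclusions.

Hu and Lhoták express bad bounds by a rule which replaces $\mathsf{Trans}$, and show that the two are interchangeable in $\mathsf D_{<:}$. We keep $\mathsf{Trans}$, as DOT does.

We may take labels from fixed finite nonempty sets containing those of the judgment to be decided. No rule requires two labels to differ, so any others in a derivation can be renamed. The *size* of a type is its number of constructors, with $x.A$ of size $1$.

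### 7.1 Algorithmic Subtyping

The *components* of $\{A:S..U\}$, $S\to U$ and $S\wedge U$ are $S$ and $U$, and the component of $\{a:U\}$ is $U$. Other types, including $\forall$-types, have none. Let $\mathsf{Sub}(\Gamma)$ be the least set closed under components which contains $\top$, $\bot$, $\{A:\top..\bot\}$, $x.A$ and $\Gamma(x)$, for all labels $A$ and all $x\in\mathsf{dom}(\Gamma)$. This set is finite.

The algorithmic relation $\vdash_A$ is obtained by three changes:

- in $\mathsf{Trans}$, the middle type must lie in $\mathsf{Sub}(\Gamma)$;
- in $\mathsf{Sel}$, the type $\{A:S..U\}$ must lie in $\mathsf{Sub}(\Gamma)$;
- the axioms for $\wedge$ are replaced by the rule $\wedge\mathsf L$, inferring $S_1\wedge S_2<:T$ from $S_i<:T$.

Each judgment is then the conclusion of finitely many rule instances, up to the choice of a fresh variable. Note that both sides of a conclusion of $\mathsf{Sel}$ now lie in $\mathsf{Sub}(\Gamma)$.

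**Proposition 7.2.** $\Gamma\vdash S<:T$ if and only if $\Gamma\vdash_A S<:T$.

*Proof.* The algorithmic rules are derivable, and the axioms for $\wedge$ follow from $\wedge\mathsf L$ and $\mathsf{Refl}$. It remains to show that unrestricted $\mathsf{Trans}$ and $\mathsf{Sel}$ are admissible for $\vdash_A$.

*Transitivity.* Given derivations of $S<:V$ and $V<:T$, use induction on the size of $V$ and then on the sum of their heights. If $V\in\mathsf{Sub}(\Gamma)$, the restricted rule applies. Otherwise neither derivation ends in $\mathsf{Sel}$, and $V$ is not $\top$ or $\bot$.

If the first derivation ends in $\mathsf{Refl}$ or $\mathsf{Bot}$, or the second in $\mathsf{Refl}$ or $\mathsf{Top}$, the result is immediate. If the first ends in $\wedge\mathsf L$ or $\mathsf{Trans}$, or the second in $\wedge\mathsf R$ or $\mathsf{Trans}$, apply the hypothesis to the premises with $V$ on the appropriate side, and reapply the rule.

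In the remaining cases both rules decompose $V$. They are $\wedge\mathsf R$ and $\wedge\mathsf L$, or the same congruence rule, or both $\mathsf{K\text{-}All}$. The hypothesis then applies to the components of $V$, or to its body. In the last case the two premises have the same context, because the parameter types are equal.

*Selection.* Suppose that $W\in\mathsf{Sub}(\Gamma)$, and that $\Gamma(x)<:W$ and $W<:\{A:S..U\}$ are algorithmically derivable. We derive $S<:x.A$ and $x.A<:U$ by induction on the second derivation. Taking $W=\Gamma(x)$ then gives the unrestricted rule.

If $\{A:S..U\}\in\mathsf{Sub}(\Gamma)$, use $\mathsf{Trans}$ and $\mathsf{Sel}$. Otherwise the last rule is $\mathsf{Trans}$, $\wedge\mathsf L$, a congruence or $\mathsf{Bot}$.

For $\mathsf{Trans}$ or $\wedge\mathsf L$, there is a premise $W'<:\{A:S..U\}$ with $W'\in\mathsf{Sub}(\Gamma)$ and $W<:W'$. Then $\Gamma(x)<:W'$ and the hypothesis applies.

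For a congruence, $W=\{A:S'..U'\}$ with $S<:S'$ and $U'<:U$. For $\mathsf{Bot}$, we have $\Gamma(x)<:\bot<:\{A:\top..\bot\}$, and we put $S'=\top$ and $U'=\bot$. In both cases the restricted rules give $S<:S'<:x.A<:U'<:U$. $\square$

### 7.2 Termination of Proof Search

Backward search may apply $\mathsf{K\text{-}All}$ indefinitely, adding a new variable each time. We show that the added assumptions form a forest of bounded depth, in which duplicate subtrees can be discarded. Discarding duplicates in this way follows the treatment of positive quantification in intuitionistic logic by Mints [15] and by Dowek and Jiang [7].

A *morphism* from $\Gamma\vdash S<:T$ to $\Gamma'\vdash S'<:T'$ is a map $\theta:\mathsf{dom}(\Gamma)\to\mathsf{dom}(\Gamma')$, not necessarily injective, such that $\Gamma'(\theta x)=\Gamma(x)\theta$ for all $x$, $S'=S\theta$ and $T'=T\theta$. Two judgments are *equivalent* if there are morphisms in both directions. Equivalence is decidable.

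**Lemma 7.3.** A morphism takes an algorithmic derivation to one of the same height.

*Proof.* By induction on the derivation, using $\mathsf{Sub}(\Gamma)\theta\subseteq\mathsf{Sub}(\Gamma')$. For $\mathsf{K\text{-}All}$, extend $\theta$ by sending the new variable to a fresh one. $\square$

**Lemma 7.4.** The judgments reachable from $\Gamma_0\vdash S_0<:T_0$, by passing from conclusions to premises of algorithmic rules, fall into finitely many equivalence classes.

*Proof.* Let $N\ge3$ bound the sizes of $S_0$, $T_0$ and the types in $\Gamma_0$. A reachable judgment has the form $\Gamma_0,\Delta\vdash S<:T$. Write $\mathsf{nv}(V)$ for the set of variables of $\Delta$ which are free in $V$.

We first show that $\mathsf{dom}(\Delta)$ can be arranged as a forest, with ranks $r(x)\in\{1,\dots,N\}$ strictly decreasing from parent to child, so that:

1. $\mathsf{nv}(\Delta(x))$ consists of proper ancestors of $x$;
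2. $\mathsf{nv}(S)\cap\mathsf{nv}(T)$ lies on one branch;
3. if $V$ is $S$, $T$ or a type in the context, then $\mathsf{size}(V)\le N$, and $\mathsf{size}(V)\le r(x)$ for each $x\in\mathsf{nv}(V)$.

This holds initially, when $\Delta$ is empty. It is preserved by the rules for $\wedge$ and the congruences, which only pass to components.

By (1) and (3), every $W\in\mathsf{Sub}(\Gamma_0,\Delta)$ satisfies the bounds in (3) and has $\mathsf{nv}(W)$ on one branch. Each premise of $\mathsf{Trans}$ or $\mathsf{Sel}$ compares such a $W$ with $S$, $T$ or another such type. So these rules preserve the invariant too.

For $\mathsf{K\text{-}All}$, let $S=\forall(x:R)U$ and $T=\forall(x:R)U'$, and put $Z=\mathsf{nv}(S)\cap\mathsf{nv}(T)$. Make $x$ a child of the deepest element $y$ of $Z$, or a root if $Z$ is empty. Let $r(x)$ be the largest of the sizes of $R$, $U$ and $U'$.

Since $y$ is free in both $S$ and $T$, (3) gives $r(x)<r(y)$. Since the parameter type $R$ is common to both sides, $\mathsf{nv}(R)\subseteq Z$, which gives (1). The variables of $\Delta,x:R$ shared by $U$ and $U'$ lie in $Z\cup\{x\}$, which gives (2). Condition (3) holds for $x$ by the choice of $r(x)$, and for the older variables because sizes have decreased.

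The forest therefore has depth at most $N$. Number the variables of $\mathsf{nv}(S)\cup\mathsf{nv}(T)$ in order of first occurrence. There are finitely many possibilities for $(S,T)$ with these variables replaced by their numbers.

Label each node $x$ by its number, if it has one, and by $\Delta(x)$ with each ancestor of $x$ replaced by its depth. By (1) and (3) there are finitely many labels. The numbered pair $(S,T)$ and the labelled forest determine the judgment up to equivalence.

Suppose that two siblings, or two roots, head isomorphic labelled subtrees. Neither subtree contains a numbered node, since each number is used once. By (1), deleting one of them leaves a well-scoped judgment. This is equivalent to the original: inclusion is a morphism in one direction, and mapping the deleted subtree onto its twin is a morphism in the other.

Repeating this step, every reachable judgment is equivalent to one whose forest has no such duplicates. By induction on depth, there are finitely many such forests of depth at most $N$ over a finite set of labels. $\square$

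**Theorem 7.5.** Subtyping in $\mathsf D^{\mathsf K}_{<:}$ is decidable.

*Proof.* Search backwards for an algorithmic derivation, abandoning a branch when it reaches a judgment equivalent to an earlier one on that branch. The search tree is finitely branching, and by Lemma 7.4 it has no infinite branch. So it is finite.

A derivable judgment has a derivation in which every subderivation has the least possible height for its conclusion. These heights strictly decrease along each branch, while equivalent judgments have the same least height by Lemma 7.3. So the search does not abandon this derivation. Proposition 7.2 completes the proof. $\square$

An algorithmic derivation of a judgment between $\mathsf D_{<:}$ types, in a $\mathsf D_{<:}$ context, involves only $\mathsf D_{<:}$ types. Hence the theorem also decides kernel $\mathsf D_{<:}$ with transitivity. One further axiom destroys decidability.

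**Corollary 7.6.** Subtyping is undecidable in $\mathsf D^{\mathsf K}_{<:}$ extended with the axiom

$$\forall(x:\{A:\bot..\top\})U<:\forall(x:\{A:\bot..S\})U.$$

*Proof.* Modify the translation $(\cdot)^*$ so that it leaves $\to$ unchanged. Each subtyping rule of $\mathsf F^{\mathsf K+}_{<:}$ is then derivable in the extended system. So the translation of $S_M<:T_0$ is derivable when $M$ converges.

Reading $S\to T$ as $\forall(z:S)T$ makes every rule of the extended system admissible in DOT. So by Lemmas 6.1 and 6.2 and the safety of DOT, that judgment is not derivable when $M$ fails. Now apply Lemma 3.3. $\square$

## 8 Conclusions and Further Directions

The subtyping problems which make $\mathsf F_{<:}$ undecidable determine whether actual programs go wrong, so no safe system can dispose of them by accepting more. Every decidable, safe type system for these programs must reject some which are typable in $\mathsf F_{<:}$, and indeed in $\mathsf F^{\mathsf K+}_{<:}$. For a calculus containing $\mathsf F_{<:}$, a proof of type safety is therefore also a proof of undecidability, and this settles the case of DOT.

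For both bounded quantifiers and path-dependent types, a single axiom separates a decidable, transitive subtyping relation from an undecidable one. That axiom narrows an unbounded quantifier to a bounded one. Bad bounds, by contrast, can be retained.

Several questions remain. Theorem 5.1 does not apply to Laird's system, where narrowing the bound of a kernel quantifier turns it into a quantifier of the other kind. Theorem 7.5 concerns subtyping only, and a typechecker for unannotated $\mathsf{let}$ would also have to eliminate local variables from types. We have not determined the complexity of our search procedure. Nor do we know whether decidability survives the addition of recursive types to $\mathsf D^{\mathsf K}_{<:}$, since unfolding a $\mu$-type at an arbitrary variable can link different branches of the forest in Lemma 7.4.
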